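# Critical initial conditions for noise enhanced stability under periodic driving of arbitrary frequency and strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped Brownian particle released beyond the barrier of a static metastable potential has an average escape time that diverges at weak noise if it starts before a critical point $x_c$. We determine the corresponding threshold under periodic driving. For the cubic potential, and for every potential with a uniformly convex force, the threshold is given by an exact variational formula. The formula covers every moment of the escape time, every frequency and phase, and every amplitude that preserves the metastable state. On the threshold itself the average escape time stays bounded. The threshold is a concave functional of the driving force, so its linear response, which we compute, bounds it at all amplitudes. The sinusoidally driven cubic potential has a critical frequency. Below it, the driving moves $x_c$ strictly into the convergent region at every phase. Above it, a weak driving of suitable phase makes the average escape time from $x_c$ diverge.

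## 1. Introduction

Noise acting on a nonlinear system far from equilibrium can have effects opposite to those expected from the Kramers theory. Stochastic resonance [1] and resonant activation [2] are two examples. A third is noise enhanced stability (NES), in which noise delays the decay of an unstable state. It was found in simulations [3] and then measured in a tunnel diode [4].

The effect is strongest when a particle starts just beyond the barrier of a potential well. Rare fluctuations carry it back into the well, and its long stay there can make the mean first passage time (MFPT) diverge as the noise intensity $D$ tends to zero. Agudov and Spagnolo [5] established this mechanism for piecewise linear potentials. Fiasconaro, Valenti and Spagnolo [6] showed that in a static cubic potential the divergence stops at the point $x_c$ where the potential returns to the level of the well. With a sinusoidal force, their simulations started at $x_c$ showed large fluctuations of the MFPT, which they attributed to the oscillation of the instantaneous crossing point. The static asymptotics were given in [7], and a divergent standard deviation for $x_0<x_c$ was reported in [8]. Later work treated randomly switching potentials [9], colored noise and inertia [10], and Lévy noise [11].

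For periodic driving, the weak-noise theory has concentrated on escape from inside the well [12–14]. The activation energy is known to first order in the amplitude [12]. At finite amplitude it is obtained, for the cubic potential, by minimizing an action numerically [13]. Balancing the action of capture against the action of escape is also a standard step of the Freidlin–Wentzell theory [15]. To our knowledge, however, the critical initial position of a periodically driven potential has not been determined, even to first order in the amplitude.

In this work we determine it at finite amplitude and frequency, for all moments of the escape time and for a class of potentials that includes the cubic one (Theorem 1). We then prove that it is concave in the driving force and compute its linear response (Theorem 2). Finally we apply these results to the model of [6] (Theorem 3). The main tool is that, for a convex force, survival of the particle imposes exact linear inequalities on the noise.

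## 2. The Model

We consider the Langevin equation

$$\dot x=g(x)+f(t)+\sqrt D\,\xi(t),\qquad x(s)=x_0. \tag{1}$$

Here $g=-U'$, the force $f$ is continuous with period $T$, and $\xi=\dot B$ is Gaussian white noise of unit intensity. We assume that $g\in C^2(\mathbb R)$ and $g''\ge2\kappa>0$. The main example is

$$U(x)=ax^2-bx^3,\qquad f(t)=A\cos\omega t,\qquad a,b>0, \tag{2}$$

with $a=0.3$ and $b=0.2$ in [6].

The escape time $\tau$ is the time elapsed until the first visit to an absorbing boundary $x_F>x_0$. Since $g$ is bounded below, the particle cannot reach $-\infty$ in finite time. We write $\|\cdot\|$ for the $L^2$ norm in time. The letters $C,c$ denote positive constants that do not depend on $D$ or on the length $L$ introduced below.

Replacing the noise by a control $u$ gives

$$\dot z=g(z)+f(t)+u(t). \tag{3}$$

As long as it stays bounded, a solution of (1) depends continuously on the path $\sqrt D B$ in the uniform norm. We use Schilder's theorem [18] in the following form. For a set $\mathcal A$ of continuous paths on a bounded interval, let $I(\mathcal A)$ be the infimum of $\|u\|^2$ over the controls whose primitive lies in $\mathcal A$. Then, as $D\to0$, the quantity $2D\ln P(\sqrt DB\in\mathcal A)$ has lower limit at least $-I(\mathcal A)$ if $\mathcal A$ is open, and upper limit at most $-I(\mathcal A)$ if $\mathcal A$ is closed.

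**The metastable state.** Our only assumption on the strength of the driving is the following.

> **(M)** There is a $T$-periodic $C^1$ function $z_0$ with $\dot z_0>g(z_0)+f$.

The noiseless solution that starts on $z_0$ stays below $z_0$ at later times and above it at earlier times. It is bounded, because $g+f>0$ for large $|x|$. Iterating the period map forward and backward therefore gives two periodic orbits $x_-<z_0<x_+$. Conversely, the average of two distinct periodic orbits satisfies (M), by strict convexity.

Put $\Delta=x_+-x_-$ and $\rho=(z-x_-)/\Delta$. Equation (3) becomes

$$\dot\rho=-\Delta\,g[x_-,z,x_+]\,\rho(1-\rho)+u/\Delta, \tag{4}$$

where $g[\cdot,\cdot,\cdot]\ge\kappa$ is the second divided difference. Without noise, trajectories below $x_+$ tend to $x_-$, which is the metastable state. Trajectories with $x_0>x_+(s)$ reach $x_F$ after a finite time $\tau_d$. These are the unstable initial states.

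Averaging $g'(x_-)<\dot\Delta/\Delta<g'(x_+)$ over a period gives

$$\int_0^Tg'(x_-)\,dt<0<\int_0^Tg'(x_+)\,dt. \tag{5}$$

**The variational formula.** Let $g^*(k)=\sup_y[ky-g(y)]$ be the Legendre transform of $g$. It satisfies $0<g^{*\prime\prime}\le1/(2\kappa)$.

A *weight* is a $C^1$ function $w\ge0$, not identically zero, with $\int(w+\dot w^2/w)\,dt<\infty$. Integrands are set to zero where $w=0$. A weight has an integrable derivative and vanishes at infinity. Let $\mathcal W$ be the set of weights on $\mathbb R$, and $\mathcal W_s$ the set of weights on $[s,\infty)$ with $w(s)=1$. Define

$$Q(w)=\int\big[w\,g^*(-\dot w/w)-fw\big]\,dt$$

and

$$S=\inf_{v\in\mathcal W}\frac{Q(v)}{\|v\|},\qquad Y_r(s)=\inf_{w\in\mathcal W_s}\big[Q(w)+r\|w\|\big],\qquad X_p(s)=Y_{\sqrt p\,S}(s). \tag{6}$$

We will show that $X_p(s)$ is the critical position for the moment of order $p$.

For the cubic potential $g^*(k)=(k+2a)^2/(12b)$. With $w=\psi^2$ and $q=a^2-3bf$, the definitions read

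$$S=\frac1{3b}\inf_\psi\frac{\int_{\mathbb R}(\dot\psi^2+q\psi^2)}{(\int_{\mathbb R}\psi^4)^{1/2}},\qquad
X_p(s)=\frac a{3b}+\inf_{\psi(s)=1}\left[\frac1{3b}\int_s^\infty(\dot\psi^2+q\psi^2)+\sqrt p\,S\Big(\int_s^\infty\psi^4\Big)^{1/2}\right]. \tag{7}$$

For constant $q$, the first quotient is the one that governs optimal fluctuations of the Schrödinger operator with a white noise potential. That operator is related to the cubic model by the Riccati transformation [16].

By the definition of $g^*$,

$$w\,g^*(-\dot w/w)\ge-\dot w\,y-w\,g(y)\quad\text{for all } y, \tag{8}$$

with equality when $\dot w=-g'(y)w$. Take $y=z(t)$, where $z$ is a bounded solution of (3) with $u\in L^2+L^\infty$, and integrate by parts. This gives

$$Q(w)\ge\int uw\quad(w\in\mathcal W),\qquad Q(w)\ge z(s)+\int uw\quad(w\in\mathcal W_s), \tag{9}$$

with equality when $\dot w=-g'(z)w$.

**Lemma 1.** *Assume (M).*

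*(i) There is $\lambda>0$ such that $Q(w)\ge\lambda\int(w+|\dot w|)$ on $\mathcal W$, and $Q(w)\ge z_0(s)+\lambda\int(w+|\dot w|)$ on $\mathcal W_s$. In particular $S>0$.*

*(ii) For every $K$, the norm $\|w\|$ is bounded away from zero on $\{w\in\mathcal W_s: Q(w)\le K\}$.*

*(iii) The map $r\mapsto Y_r(s)$ is a continuous increasing bijection from $[0,\infty)$ onto $[x_+(s),\infty)$.*

*Proof.* (i) Choose $\lambda>0$ so small that $\dot z_0-g(z_0\pm\lambda)-f\ge\lambda$. Use (8) with $y=z_0-\lambda$ where $\dot w>0$ and with $y=z_0+\lambda$ elsewhere, and integrate by parts. Then $S>0$ follows from $\|w\|^2\le\int w\cdot\int|\dot w|$.

(ii) The path $z=x_++(K+1-x_+(s))e^{s-t}$ solves (3) with some $u\in L^2$. By (9), $K\ge K+1-\|u\|\|w\|$.

(iii) Take $z=x_+$ in (9). The equality case is a weight by (5), so $Y_0(s)=x_+(s)$. As an infimum of increasing affine functions, $Y_r$ is concave, nondecreasing and upper semicontinuous, and hence continuous on $[0,\infty)$. If $r<r'$ and $Y_{r'}<K$, applying (ii) to near minimizers for $r'$ gives $Y_{r'}-Y_r\ge c_K(r'-r)$. So $Y_r$ is strictly increasing and unbounded. ∎

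For an unstable initial state we define $R>0$ by $Y_R(s)=x_0$. Then $x_0<X_p(s)$ is equivalent to $R^2<pS^2$.

The next lemma adapts the IMS localization formula for Schrödinger operators [17].

**Lemma 2.** *For every $L\ge1$ there are $v\in\mathcal W$, supported in an interval of length $L$, and $w\in\mathcal W_s$, supported in $[s,s+L]$, such that*

$$\frac{Q(v)}{\|v\|}\le S+\frac C{L^2},\qquad\frac{x_0-Q(w)}{\|w\|}\ge R-\frac C{L^2}.$$

*Proof.* Choose smooth functions $\chi_j$, $j\in\mathbb Z$, supported in $|t-s-jL/2|\le L/2$, with $\sum\chi_j^2=1$ and $\sum\dot\chi_j^2\le C/L^2$. Taylor's formula gives

$$\chi^2g^*(k-2\dot\chi/\chi)\le\chi^2g^*(k)-2\chi\dot\chi\,g^{*\prime}(k)+\dot\chi^2/\kappa.$$

Take $k=-\dot w/w$, multiply by $w$ and sum over $j$. The middle terms cancel, so for every weight

$$\sum_jQ(w\chi_j^2)\le Q(w)+CL^{-2}\int w. \tag{10}$$

First let $w\in\mathcal W$ have $Q(w)/\|w\|\le S+L^{-2}$. By Lemma 1(i), the right side of (10) is at most $(1+C/L^2)Q(w)$. Since $\|w\|\le\sum\|w\chi_j^2\|$, one of the pieces is a suitable $v$.

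Next let $w\in\mathcal W_s$ have $Q(w)+R\|w\|\le x_0+L^{-2}$. By Lemma 1(i), $\int w\le C$ and the pieces with $j\ge1$ have $Q\ge0$. Hence $w_0=w\chi_0^2\in\mathcal W_s$ satisfies $Q(w_0)+R\|w_0\|\le x_0+C/L^2$. Divide by $\|w_0\|$, which is bounded below by Lemma 1(ii). ∎

## 3. Results and Comments

### The critical position

**Theorem 1.** *Assume (M) and let $p>0$. Let the boundary satisfy $x_F>\sup_tX_p(t)$ and $g(x_F)+\min f>0$. For $x_+(s)<x_0<x_F$, the following hold as $D\to0$.*

*(a) If $x_0<X_p(s)$, then $2D\ln\langle\tau^p\rangle\to pS^2-R^2>0$.*

*(b) If $x_0>X_p(s)$, then $\langle\tau^p\rangle\to\tau_d^{\,p}$.*

*(c) If $x_0=X_p(s)$, then $\langle\tau^p\rangle=\tau_d^{\,p}+o(1)+O(D^{(1-p)/2})$.*

*In particular, the MFPT diverges if and only if $x_0<X_1(s)$.*

*Proof.* Steps 1–3 give the upper bounds, and Steps 4–6 give the lower bound.

*Step 1: survival constrains the noise.* Suppose that the particle has not been absorbed by time $t_1$. Let $w\in\mathcal W_s$ and $v\in\mathcal W$ be supported in $[s,t_1]$. Multiply (1) by the weight, integrate by parts, and use (8) with $y=x(t)$. This gives, path by path,

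$$\sqrt D\int w\,dB\le Q(w)-x_0,\qquad\sqrt D\int v\,dB\le Q(v). \tag{11}$$

Set $n=\lceil D^{-1/2}\rceil$ and $L=nT$, and take $v,w$ from Lemma 2 with $\|v\|=1$. Let $\bar\Phi$ be the upper tail of the standard normal law, and put $y=Q(v)/\sqrt D$. The errors in Lemma 2 are $O(D)$. Hence the first event in (11) has probability at most $C\sqrt D\,e^{-R^2/2D}$, and

$$\bar\Phi(y)\ge c\sqrt D\,e^{-S^2/2D}.$$

*Step 2: one constraint in each period.* The translates $v_k=v(\cdot-kT)$ all have the same value of $Q$. Every time interval of length $2L$ contains the supports of $n$ consecutive translates. Let $N$ count those among them for which $Z_k=\int v_k\,dB$ exceeds $y$. By (11), survival through the interval requires $N=0$.

The $Z_k$ are standard normal, with correlation $\mu_k=\int vv_k\ge0$ at lag $k$. By Lemma 1(i),

$$\sum_k\mu_k\le\int v\cdot\sup_t\sum_kv_k(t)\le\int v\cdot\int\big(v/T+|\dot v|\big)\le C.$$

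So only a bounded number of lags have $\mu_k>1/2$. For the other lags,

$$P(Z_j>y,\ Z_{j+k}>y)\le P(Z_j+Z_{j+k}>2y)\le\bar\Phi(2y/\sqrt3).$$

Since $y\ge S/\sqrt D$, we have $n\bar\Phi(2y/\sqrt3)\le\bar\Phi(y)$ for small $D$. Therefore $\langle N^2\rangle\le Cn\bar\Phi(y)$, while $\langle N\rangle=n\bar\Phi(y)$. The Cauchy–Schwarz inequality gives $P(N>0)\ge cn\bar\Phi(y)$.

*Step 3: upper bound.* Split the time after $s+L$ into intervals of length $2L$. Constraints on disjoint intervals are independent, so for $t\ge L$,

$$P(\tau>t)\le C\sqrt D\,e^{-R^2/2D}\exp\!\big(-c\,t\sqrt D\,e^{-S^2/2D}\big). \tag{12}$$

Integrating,

$$\langle\tau^p\mathbf 1_{\tau>L}\rangle\le CD^{(1-p)/2}e^{(pS^2-R^2)/2D}. \tag{13}$$

The noiseless trajectory crosses $x_F$ with positive speed. By continuity in the noise path, $P(|\tau-\tau_d|>\delta)\le Ce^{-c_\delta/D}$ for each $\delta>0$. Since $L$ grows only as a power of $1/D$, it follows that $\langle\tau^p\mathbf 1_{\tau\le L}\rangle\to\tau_d^{\,p}$. Together with (13), this proves (b), (c) and the upper bound in (a).

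*Step 4: capture.* Let $R<r<\sqrt p\,S$ and fix $\ell>0$. Consider the closed convex set

$$\mathcal K=\{h\in L^2[s,s+\ell]:h\ge0,\ \|h\|\le r\}.$$

For $h\in\mathcal K$, solve (3) backward in time with $u=-h$, taking $z=x_+$ and $u=0$ on $[s+\ell,\infty)$. The solution satisfies $z\ge x_+$. It is bounded above uniformly in $h$, because $g$ is bounded below.

Put $w_h(t)=\exp(-\int_s^tg'(z))$. By (5) and the monotonicity of $g'$, we have $w_h\le Ce^{-c(t-s)}$, with constants independent of $\ell$ and $h$. The map

$$h\mapsto r\,w_h/\|w_h\|_{L^2[s,s+\ell]}$$

sends $\mathcal K$ continuously into a subset of $\mathcal K$ that is bounded in $C^1$. By Schauder's theorem it has a fixed point. At the fixed point, the equality case of (9) gives

$$z(s)=Q(w_h)+r\|w_h\|_{L^2[s,s+\ell]}\ge Y_r(s)-Ce^{-c\ell}.$$

Hence $z(s)>x_0$ if $\ell$ is large. Applying (9) from any later time $t$ also gives $z(t)\le Y_r(t)\le X_p(t)<x_F$.

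Now start from $x_0$ with the same control. The trajectory stays strictly below $z$. It therefore avoids $x_F$, lies below $x_+$ at time $s+\ell$, and then tends to $x_-$. By Schilder's theorem, for each $\delta>0$ there is a fixed time at which the particle is unabsorbed and has $\rho<\delta$, with probability at least $e^{-(r^2+o(1))/2D}$.

*Step 5: residence in the well.* We first bound two control costs.

Suppose that a control takes $\rho$ from $\delta$ to $1-\delta$. Extend the path so that $\rho$ rises linearly from $0$ during the preceding unit of time, rises linearly to $1$ during the following unit, and is constant outside. By (4), this adds at most $C\delta$ to the norm of the control. By (5), $w=\exp(-\int g'(z))$ belongs to $\mathcal W$. The equality case of (9) gives $S\|w\|\le Q(w)\le\|u\|\|w\|$ for the extended control. So the original control has norm at least $S-C\delta$.

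Suppose instead that a control keeps $\rho$ in $[\delta,1-\delta]$ for a time $\ell$. Integrating (4) gives $c_\delta\ell\le1+C\sqrt\ell\,\|u\|$. We now choose $\ell$ so large that this forces $\|u\|\ge S$.

Start a trial at a time $t_0$ with $\rho=\delta$. Say that it fails if $\rho$ reaches $1-\delta$ by time $t_0+\ell+1$, or if $\rho\ge\delta$ throughout $[t_0+1,t_0+\ell+1]$. The noise paths that cause failure for some $t_0\in[0,T]$ form a closed set. By Schilder's theorem and the two bounds above, the failure probability is at most $e^{-((S-C\delta)^2-o(1))/2D}$, uniformly in $t_0$. By comparison, the same bound holds when the trial starts with $\rho\le\delta$.

A successful trial returns the particle to $\rho\le\delta$, without absorption, at a stopping time at least one unit later. Given $0<S'<S$, choose $\delta$ with $S-C\delta>S'$. The strong Markov property and a union bound over trials show that a captured particle survives for a further time $e^{S'^2/2D}$ with probability tending to one.

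*Step 6: lower bound.* Steps 4 and 5 give $\liminf2D\ln\langle\tau^p\rangle\ge pS'^2-r^2$. Let $S'\uparrow S$ and $r\downarrow R$. ∎

From now on we take $x_F$ to satisfy the conditions of Theorem 1 for $p=2$. Let $\sigma_\tau$ be the standard deviation of $\tau$. It tends to zero for $x_0>X_2(s)$. For $x_+(s)<x_0<X_2(s)$, the exponent $2S^2-R^2$ of $\langle\tau^2\rangle$ exceeds the exponent $2\max(S^2-R^2,0)$ of $\langle\tau\rangle^2$. Hence

$$2D\ln\frac{\sigma_\tau^2}{\langle\tau\rangle^2}\to\min(R^2,\ 2S^2-R^2). \tag{14}$$

The right side has its only maximum at $R=S$. Thus the relative variance, which sets the sampling error of a simulated MFPT, grows fastest exactly on the critical curve $x_0=X_1(s)$.

### Static potential and dependence on the driving

Suppose now that $U$ has a local minimum $x_m$ and a local maximum $x_M>x_m$, with barrier height $E=U(x_M)-U(x_m)$. Define $X_p^0>x_M$ and $\gamma$ by

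$$U(x_M)-U(X_p^0)=pE,\qquad\gamma=g(X_p^0). \tag{15}$$

In particular $X_1^0=x_c$.

Let $\eta$ and $\zeta$ be solutions of the reversed motion $\dot y=-g(y)$. The path $\eta$ runs from $x_m$ to $x_M$. The path $\zeta$ starts at $\zeta(0)=X_p^0$ and decreases to $x_M$. Write $f=A\varphi$ with $A\ge0$, and set

$$J=\max_\theta\int_{\mathbb R}\varphi(\theta+t)\,\dot\eta(t)\,dt,\qquad
\Lambda_p(s)=\frac1\gamma\left[pJ+\int_0^\infty\varphi(s+t)\,|\dot\zeta(t)|\,dt\right].$$

**Theorem 2.** *The $T$-periodic forces that satisfy (M) form a convex set. On this set, $S$ and $X_p(s)$ are concave and nonincreasing functionals of $f$. For every amplitude at which (M) holds,*

$$S\le2\sqrt E-AJ/\sqrt E,\qquad X_p(s)\le X_p^0-A\Lambda_p(s). \tag{16}$$

*Both inequalities are equalities at $A=0$, and equalities up to $o(A)$ as $A\downarrow0$.*

*Proof. Concavity.* Since $g$ is convex, convex combinations of pairs $(z_0,f)$ that satisfy (M) satisfy it again. The functional $Q$ is affine and nonincreasing in $f$. Hence $S$ is concave in $f$, $Y_r(s)$ is jointly concave in $(r,f)$, and both are nonincreasing in $f$. Since $Y_r$ increases with $r$, the composition $X_p$ is also concave and nonincreasing.

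*Upper bounds.* The weight $v_*=\dot\eta(\cdot-\theta)$ gives equality in (9) for $z=\eta(\cdot-\theta)$ and $u=2v_*-f$. Thus

$$\|v_*\|^2=E,\qquad Q(v_*)=2E-\int fv_*.$$

The weight $w_*=g(\zeta(\cdot-s))/\gamma$ gives equality for $z=\zeta(\cdot-s)$ and $u=-2\gamma w_*-f$. Thus

$$\|w_*\|^2=pE/\gamma^2,\qquad Q(w_*)=X_p^0-2pE/\gamma-\int fw_*.$$

Inserting these weights in (6) and optimizing over $\theta$ gives (16).

*Lower bound for $S$.* Let $S'>S$. By Lemma 2 there is a compactly supported weight $v$ with $\|v\|=1$ and $Q(v)<S'$. Start on $x_-$ before its support and apply the control $S'v$. The trajectory must reach $x_+$. Otherwise it would be bounded, and (9) would give $Q(v)\ge S'$. Switching the control off at that moment yields a path $z$ from $x_-$ to $x_+$ with $0\le\rho\le1$ and $\|u\|\le S'$.

Put $y=x_m+(x_M-x_m)\rho$. Since $\int\dot y\,g(y)\,dt=-E$,

$$\|\dot y-g(y)\|^2=\|\dot y\|^2+\|g(y)\|^2+2E=\|\dot y+g(y)\|^2+4E. \tag{17}$$

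At $A=0$ we have $y=z$ and $u=\dot y-g(y)$. So the static value of $S$ is $2\sqrt E$.

Now let $A\downarrow0$ with $S'=S+A^2$. The orbits $x_-$ and $x_+$ tend uniformly to $x_m$ and $x_M$. Equation (4) then gives, uniformly in time,

$$\dot y=(1+o(1))\,g(y)+(1+o(1))\,u.$$

By (17), $\|g(y)\|\le\|\dot y-g(y)\|$. Therefore $\|\dot y-g(y)\|\le(1+o(1))\|u\|$, which is at most $2\sqrt E+o(1)$ by (16). Using (17) again, $e=\dot y+g(y)$ tends to zero in $L^2$.

Choose $\theta$ with $y(\theta)=\eta(0)$. By Gronwall's inequality, $y(\theta+\cdot)\to\eta$ on compact intervals. The convergence is uniform on $\mathbb R$, because $U$ is strictly increasing on $[x_m,x_M]$ and

$$\tfrac d{dt}U(y)=g(y)^2-g(y)e\ge-e^2/4.$$

Hence $z(\theta+\cdot)\to\eta$ uniformly as well.

Consider the weight $\tilde v(t)=\dot\eta(0)\exp(-\int_\theta^tg'(z))$. Since $g'(x_m)<0<g'(x_M)$, the functions $\tilde v(\theta+\cdot)$ have a common exponentially decaying bound. They therefore converge to $\dot\eta$ in $L^1$ and $L^2$. The equality case of (9) and the static value of $S$ now give

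$$S+A^2\ge\|u\|\ge\frac{Q(\tilde v)}{\|\tilde v\|}\ge2\sqrt E-A\frac{\int\varphi\tilde v}{\|\tilde v\|}\ge2\sqrt E-\frac{AJ}{\sqrt E}-o(A).$$

*Lower bound for $X_p$.* Put $r=\sqrt p\,S$ and $r_0=2\sqrt{pE}$. We have just shown that $r-r_0=-AJ\sqrt{p/E}+o(A)$.

Use the control $u=-rw_*/\|w_*\|$ in (3). At $A=0$, a bounded solution on $[s,\infty)$ is $\zeta_s=\zeta(\cdot-s)$. Since $g'(\zeta_s)\ge g'(x_M)>0$, the operator $d/dt-g'(\zeta_s)$ is an isomorphism from $C_b^1[s,\infty)$ onto $C_b[s,\infty)$. The implicit function theorem therefore gives a bounded solution $z=\zeta_s+O(A)$.

Multiply the equation for $z-\zeta_s$ by $w_*$ and integrate. The result is

$$z(s)=X_p^0-A\int\varphi w_*+(r-r_0)\|w_*\|+O(A^2)=X_p^0-A\Lambda_p(s)+o(A).$$

Finally, $X_p(s)=Y_r(s)\ge z(s)$ by (9). ∎

At $A=0$ and $p=1$, Theorems 1 and 2 recover the static threshold of [5–7]. The first-order change of the activation energy $S^2/2$ is the logarithmic susceptibility of [12]. Theorem 2 shows that it also gives a bound at finite amplitude.

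If $\varphi$ has zero mean, then $J\ge0$, and averaging (16) over the initial phase gives

$$\frac1T\int_0^TX_p(s)\,ds\le X_p^0-\frac{pJ}{\gamma}A.$$

The left side is concave in $A$ and equals $X_p^0$ at $A=0$. So the phase-averaged threshold is nonincreasing over the whole metastable range of amplitudes, and strictly decreasing if $J>0$.

### The cubic potential with a sinusoidal force

For the model (2), let $x_I=a/(3b)$ be the inflection point. Equation (15) becomes

$$X_p^0=x_I(1+y_p),\qquad y_p^3-3y_p+2=4p,\qquad y_p>1.$$

Thus $y_1=2$ and $y_2=(3+2\sqrt2)^{1/3}+(3-2\sqrt2)^{1/3}\approx2.355$. With the parameters of [6], $x_c=1.5$ and $X_2^0\approx1.678$. Between these two points the static MFPT has a finite limit, while the standard deviation diverges.

The reversed paths are

$$\eta=x_I(1+\tanh at),\qquad\zeta=x_I\big(1+\coth(at+\vartheta)\big),$$

with $e^{2\vartheta}=3$ for $p=1$. Put $\Omega=\omega/a$ and define

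$$G(\Omega)=\int_{\mathbb R}\frac{\cos\Omega t}{\cosh^2t}\,dt=\frac{\pi\Omega}{\sinh(\pi\Omega/2)},\qquad
K(\Omega)=\int_0^\infty\frac{e^{i\Omega t}\,dt}{\sinh^2(t+\vartheta)}=\sum_{k\ge1}\frac{4k\,3^{-k}}{2k-i\Omega}.$$

Since $\gamma=3ax_I$ for $p=1$, Theorem 2 gives

$$X_1(s)\le x_c-\frac A{3a}\Big[G(\Omega)+\operatorname{Re}\big(e^{i\omega s}K(\Omega)\big)\Big], \tag{18}$$

with equality up to $o(A)$.

The threshold differs from the instantaneous crossing point, even for slow driving. As $\Omega\to0$, the first-order shift in (18) tends to $-A(2+\cos\omega s)/(3a)$, whereas the crossing point shifts by $-(A/a)\cos\omega s$. The reason is that capture takes place at the initial phase, while the later escape takes place when the barrier is lowest.

**Theorem 3.** *Consider the model (2) with $A>0$ such that (M) holds, and let $x_0=x_c=a/b$. The equation $|K(\Omega)|=G(\Omega)$ has exactly one positive root $\Omega_*$. As $D\to0$, the following hold.*

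*(a) If $\omega<a\Omega_*$, then $X_1(s)<x_c$ and $\langle\tau\rangle\to\tau_d$ at every phase. For $s=0$ the same is true at every frequency.*

*(b) If $\omega>a\Omega_*$ and $\cos(\omega s+\arg K)<-G/|K|$, then $\langle\tau\rangle$ diverges exponentially for all sufficiently small $A$.*

*(c) For $s=0$, the standard deviation $\sigma_\tau$ diverges exponentially whenever*

$$\alpha:=\frac{3bA}{a^2}<1-\frac4{y_2^2}\qquad\text{or}\qquad\beta:=\frac{3bA}{a\omega}<1-\frac2{y_2}.$$

*Either inequality implies (M).*

*Proof.* We have

$$\frac1G=\frac12\prod_{j\ge1}\Big(1+\frac{\Omega^2}{4j^2}\Big),\qquad
K=\sum_{k\ge1}3^{-k}\,\frac{2+i\Omega/k}{1+\Omega^2/(4k^2)}.$$

In $K/G$, the denominator of each term cancels one factor of the product. The real and imaginary parts of $K/G$ are therefore positive and strictly increasing for $\Omega>0$. So $|K|/G$ increases from $1/2$ to $\infty$, which gives a unique $\Omega_*$.

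The bracket in (18) is positive for every $s$ when $|K|<G$. It is also positive for $s=0$, because $\operatorname{Re}K>0$. Part (a) follows from Theorem 1(b).

Under the conditions of (b) the bracket is negative. Since (18) is exact to first order, $x_+(s)<x_c<X_1(s)$ for small $A$, and Theorem 1(a) applies.

For (c), condition (M) holds with $z_0=x_I$ if $\alpha<1$, and with $z_0=x_I+(A/\omega)\sin\omega t$ if $\beta<1$. Part (a) gives $x_c>X_1(0)>x_+(0)$. By (14), it remains to show that $X_2(0)>x_c=3x_I$.

In the first case, compare $f$ with the constant force $A$. Monotonicity in $f$, together with (15) for the tilted potential, gives

$$X_2(0)\ge x_I\big(1+y_2\sqrt{1-\alpha}\big)>3x_I.$$

In the second case, integration by parts on $\mathbb R$ or on $[0,\infty)$ gives

$$\Big|3b\int f\psi^2\Big|\le\frac{3bA}\omega\int2|\psi\dot\psi|\le\beta\int(\dot\psi^2+a^2\psi^2).$$

Both quadratic forms in (7) are thus at least $1-\beta$ times their static values. Hence

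$$X_2(0)\ge x_I\big(1+(1-\beta)y_2\big)>3x_I.\qquad∎$$

The first few terms of the series give $|K|\approx0.838$ and $G\approx0.901$ at $\Omega=1.5$, and $|K|\approx0.822$ and $G\approx0.820$ at $\Omega=1.6$. So $\Omega_*$ lies just below $1.6$.

For $a=0.3$ and $b=0.2$, part (c) applies if $A<0.041$ or $A/\omega<0.075$. This covers the frequency scan of [6] at $A=0.02$. Reading $\omega=2\pi\nu$, it also covers the amplitude scan at $\nu=10$ up to $A=3$. For a particle released at $t=0$, the MFPT at all these parameters has a finite weak-noise limit, while the variance diverges exponentially. This suggests that the irregular dependence on amplitude and frequency seen in [6] is a sampling effect. Our statements concern the limit $D\to0$, and do not quantify that effect at the value $D=0.05$ used there.

## 4. Conclusions

For a periodically driven potential with a uniformly convex force, the static critical point $x_c$ is replaced by the curves $X_p(s)$ of Eq. (6), one for each moment of the escape time. The formula holds at every frequency and over the whole range of amplitudes in which a metastable state exists. The MFPT diverges below $X_1$, stays bounded on it, and tends to the deterministic time above it. The relative variance grows fastest on the same curve.

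The thresholds are concave in the driving force, so a driving of zero mean can never raise them on average over the phase. In the sinusoidally driven cubic potential, the threshold of the MFPT lies below $x_c$ at every phase when $\omega<a\Omega_*$. When $\omega>a\Omega_*$, a weak driving raises it above $x_c$ at suitable phases.

We have not determined the prefactors of the divergent moments, or the limiting value of the MFPT on the critical curve. The factor $\sqrt D$ in the decay rate of Eq. (12) agrees with the path-integral rate of [13]. This suggests that in the driven case the MFPT on the curve generically stays above $\tau_d$ by a finite amount, which remains to be proved.
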